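\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{introdef}{Definition}[section]
\newtheorem{introrem}[introdef]{Remark}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\lp}[1]{{}^{\perp}{#1}}
\newcommand{\lpp}[1]{{}^{\perp_{0,1}}{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Filt}{Filt}
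\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\wide}{wide}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title[The kappa map and perpendicular categories]{The kappa map and perpendicular categories:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnard, Todorov and Zhu showed that, over a hereditary algebra, the extended $\kappa$-map on torsion classes corresponds to Ringel's $\epsilon$-map on wide subcategories.

We give a short, self-contained proof. It works directly with the bricks of a canonical join representation, and rests on one observation: when a nonzero map between two of these bricks factors through a module, both factors split. No structure theory of cover relations or of wide subcategories is needed, and no Auslander--Reiten theory.
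\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note gives an elementary proof of the main theorem of Barnard, Todorov and Zhu \cite{BTZ}, which compares a lattice theoretic operation on torsion classes with a homological operation on wide subcategories.

We start on the lattice side. An element $j$ of a complete lattice is \emph{completely join-irreducible} if $j_*:=\bigvee\{x: x<j\}$ is smaller than $j$. Completely meet-irreducible elements are defined dually. A join representation $x=\bigvee A$ is \emph{irredundant} if no proper subset of $A$ has join $x$. It is \emph{canonical} if it is irredundant and, for every irredundant representation $x=\bigvee B$, each element of $A$ lies below some element of $B$.

\begin{introdef}
For $j$ completely join-irreducible, $\kappa(j)$ is the greatest element of $\{x : j_*\le x,\ j\not\le x\}$, if there is one. If $x=\bigvee A$ is canonical and $\kappa$ is defined on all of $A$, put $\bar\kappa(x)=\bigwedge_{j\in A}\kappa(j)$.
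\end{introdef}

Let $\Lambda$ be an artin algebra, for instance a finite dimensional algebra. All modules are finitely generated. A \emph{torsion class} is a class of modules which contains $0$ and is closed under quotients and extensions. Under inclusion, torsion classes form a complete lattice $\tors\Lambda$ whose meet is intersection. For a module or a class of modules $\calC$, let $\calT_\calC$ be the smallest torsion class containing $\calC$ (often written $\Filt\Gen\calC$), and put
\begin{align*}
\lp{\calC}&=\{X:\Hom(X,C)=0\text{ for all }C\in\calC\},\\
\lpp{\calC}&=\{X:\Hom(X,C)=0=\Ext^1(X,C)\text{ for all }C\in\calC\}.
\end{align*}
A \emph{brick} is a module whose endomorphism ring is a division ring. The first step is to evaluate $\kappa$.

\begin{introthm}[{\cite[Theorem A]{BTZ}}]\label{thmA}
For every brick $M$, the class $\calT_M$ is completely join-irreducible and $\kappa(\calT_M)=\lp{M}$. Moreover, $\kappa$ is a bijection from the completely join-irreducible to the completely meet-irreducible torsion classes.
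\end{introthm}

Let $\tors_0\Lambda$ consist of the torsion classes with a canonical join representation $\bigvee_{M\in\calM}\calT_M$, where $\calM$ is a possibly infinite set of bricks. We always take one brick for each joinand. By Theorem~\ref{thmA}, $\bar\kappa$ is defined on $\tors_0\Lambda$.

Now we turn to the homological side. A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. Ingalls and Thomas \cite{IT} attach to a torsion class $\calT$ the wide subcategory
\[
\alpha(\calT)=\{X\in\calT:\ \ker g\in\calT\text{ for all }g\colon Y\to X\text{ with }Y\in\calT\}.
\]
Over a hereditary algebra, Ringel \cite{R} studies the map $\epsilon(\calW)=\lpp{\calW}$ on wide subcategories, a categorical form of the inverse Kreweras complement. The main theorem is the following.

\begin{introthm}[{\cite[Theorem D]{BTZ}}]\label{thmB}
If $H$ is a hereditary artin algebra, then $\alpha\bar\kappa(\calT)=\epsilon\alpha(\calT)$ for all $\calT\in\tors_0H$. In other words, this square commutes:
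\[
\begin{tikzcd}
\tors_0H\arrow[r,"\bar\kappa"]\arrow[d,"\alpha"']&\tors H\arrow[d,"\alpha"]\\
\wide H\arrow[r,"\epsilon"]&\wide H.
\end{tikzcd}
\]
\end{introthm}

We show that both sides equal $\lpp{\calM}$. The argument uses only finite length and the long exact sequence for $\Ext$. It does not even use that $\alpha$ and $\epsilon$ take wide values. Heredity enters once, to make an $\Ext^2$ group vanish.

\begin{introrem}
The proof in \cite{BTZ} draws on the theory of minimal extending and co-extending modules \cite{BCZ}, on Ringel's description of wide subcategories by their simple objects \cite{R2}, and on the theorem of Marks and \v{S}\v{t}ov\'{\i}\v{c}ek that $\alpha(\calT_\calW)=\calW$ for wide $\calW$ \cite{MS}. It computes $\alpha(\lp{M})$ for one brick by Auslander--Reiten duality. It then passes to many bricks by identifying the simple objects of $\alpha(\calT)$ with minimal co-extending modules. The last step of that passage splits an extension by means of a nonzero map between bricks. We borrow this step, and observe that it applies at once to \emph{every} object of $\alpha(\lp{\calM})$, which makes the preparation unnecessary.
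\end{introrem}

\begin{introrem}
The closest later result we know is due to Angeleri H\"ugel and Sentieri \cite[Lemma 3.7]{AS}. They prove the dual of Proposition~\ref{prop:perp} for wide subcategories, in the category of all modules over a noetherian ring. For the harder inclusion they use the theorem of Marks and \v{S}\v{t}ov\'{\i}\v{c}ek together with a $3\times3$ diagram of torsion parts; neither is needed here. The easier inclusion is proved in the same way in \cite{BTZ}, in \cite{AS} and below.

Short proofs of Theorem~\ref{thmA} are already available in \cite{E,T}, and ours stays close to them. The auxiliary facts we need are also known. We credit them where they occur, and prove them all so that no work is left to a citation.
\end{introrem}

Section~\ref{sec:tors} contains the one lemma on torsion classes that we use. Section~\ref{sec:kappa} evaluates $\kappa$ and $\bar\kappa$, and Section~\ref{sec:main} proves Theorem~\ref{thmB}. The bijectivity in Theorem~\ref{thmA} plays no role in that proof and is checked in the Appendix.

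\section{Torsion Classes Background}\label{sec:tors}

\subsection{Semibricks}
A \emph{semibrick} is a set $\calM$ of bricks with $\Hom(M,N)=0$ for all distinct $M,N\in\calM$. Every nonzero map between members of $\calM$ is thus invertible, which gives our basic observation:
\begin{equation}\label{split}
\parbox{0.8\textwidth}{If $M,N\in\calM$ and the composite $M\xrightarrow{u}Y\xrightarrow{v}N$ is nonzero, then $u$ is a split monomorphism and $v$ is a split epimorphism.}
\end{equation}

By left exactness of $\Hom$, every class $\lp{\calC}$ is a torsion class. Consequently:
\begin{equation}\label{hit}
\text{Every nonzero }Y\in\calT_\calM\text{ receives a nonzero map from a member of }\calM.
\end{equation}
Otherwise $\lp{Y}$ would contain $\calM$, hence $\calT_\calM$, hence $Y$ itself.

\subsection{Maps to a Brick}
The following lemma is due to Asai \cite{A}; see also \cite[Lemma 4.4]{DIJ}.

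\begin{lemma}\label{lem:onto}
Let $\calM$ be a semibrick, $M\in\calM$ and $Y\in\calT_\calM$. Every nonzero map $g\colon Y\to M$ is surjective, and its kernel is in $\calT_\calM$.
\end{lemma}

\begin{proof}
We use induction on the length of $Y$. By \eqref{hit} there is a nonzero map $h\colon N\to Y$ with $N\in\calM$. If $gh\neq0$, then $g$ is a split epimorphism by \eqref{split}, and $\ker g$ is a summand of $Y$, so it lies in $\calT_\calM$. If $gh=0$, then $g$ induces a nonzero map $\bar g\colon Y/\im h\to M$. By induction $\bar g$ is surjective with kernel in $\calT_\calM$. Hence $g$ is surjective, and $\ker g\in\calT_\calM$ because of the exact sequence $0\to\im h\to\ker g\to\ker\bar g\to0$.
\end{proof}

\section{Kappa Map}\label{sec:kappa}

\subsection{Kappa and Bricks}
Here we prove the first assertion of Theorem~\ref{thmA}.

\begin{proposition}\label{prop:kappa}
If $M$ is a brick, then $\calT_M$ is completely join-irreducible and $\kappa(\calT_M)=\lp{M}$.
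\end{proposition}

\begin{proof}
A torsion class strictly contained in $\calT_M$ does not contain $M$, so none of its modules maps onto $M$. By Lemma~\ref{lem:onto} it is contained in $\lp{M}$. As $M\notin\lp{M}$, it follows that $(\calT_M)_*=\calT_M\cap\lp{M}\subsetneq\calT_M$. Thus $\calT_M$ is completely join-irreducible, and $\lp{M}$ contains $(\calT_M)_*$ but not $M$.

Let $\calS$ be any torsion class containing $(\calT_M)_*$ but not $M$. Suppose that $f\colon Y\to M$ is nonzero, with $Y\in\calS$. Then $\coker f$ is a proper quotient of the brick $M$, so it has no nonzero map to $M$. Hence $\coker f\in(\calT_M)_*\subseteq\calS$. Since also $\im f\in\calS$, we get $M\in\calS$, a contradiction. Therefore $\calS\subseteq\lp{M}$.
\end{proof}

\subsection{Canonical Join Representations}
Next we check that canonical joinands come from a semibrick. This is one direction of a theorem of \cite{BCZ}; compare \cite[Theorem C]{BH} for a lattice theoretic form.

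\begin{proposition}\label{prop:cjr}
Let $\calT\in\tors_0\Lambda$ have canonical join representation $\bigvee_{M\in\calM}\calT_M$. Then $\calM$ is a semibrick, $\calT=\calT_\calM$ and $\bar\kappa(\calT)=\lp{\calM}$.
\end{proposition}

\begin{proof}
The two equalities follow from the definitions and Proposition~\ref{prop:kappa}. Fix $M\in\calM$, and lower the corresponding joinand to obtain
\[
\calU=(\calT_M)_*\vee\bigvee_{N\in\calM\setminus\{M\}}\calT_N .
\]
Suppose $M\in\calU$, so that $\calU=\calT$. The displayed representation of $\calT$ is then irredundant: deleting a term leaves a join contained in the original join with the corresponding term deleted. Since the original representation is canonical, $\calT_M$ lies in $(\calT_M)_*$ or in some $\calT_N$ with $N\ne M$. The first is impossible, and the second contradicts irredundancy.

So $\calU$ contains $(\calT_M)_*$ but not $M$, whence $\calU\subseteq\kappa(\calT_M)=\lp{M}$. In particular $\Hom(N,M)=0$ for all $N\in\calM\setminus\{M\}$.
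\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec:main}

We examine the two paths around the square in turn. In the first two subsections, $\calM$ is any semibrick over any artin algebra.

\subsection{The Wide Subcategory of $\calT_\calM$}
Let $\Filt\calM$ be the class of modules having a finite filtration with factors isomorphic to members of $\calM$. It follows from \cite{R2,MS} that $\alpha(\calT_\calM)=\Filt\calM$. We need only the following, which can be seen directly.

\begin{proposition}\label{prop:filt}
We have $\calM\subseteq\alpha(\calT_\calM)\subseteq\Filt\calM$. Hence $\lpp{\alpha(\calT_\calM)}=\lpp{\calM}$.
\end{proposition}

\begin{proof}
The first inclusion is Lemma~\ref{lem:onto}. Let $X\in\alpha(\calT_\calM)$, and let $X'$ be maximal among the submodules of $X$ in $\Filt\calM$. If $X'\neq X$, then \eqref{hit} gives a nonzero map $h\colon M\to X/X'$ with $M\in\calM$. Form the pullback
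\[
Y=\{(x,m)\in X\oplus M: x+X'=h(m)\}.
\]
It maps onto $M$ with kernel $X'$, so $Y\in\Filt\calM\subseteq\calT_\calM$. The projection $p\colon Y\to X$ has kernel isomorphic to $\ker h$, so $\ker h\in\calT_\calM$. The inclusion $\ker h\to M$ is not surjective, so it is zero by Lemma~\ref{lem:onto}. Thus $p$ embeds $Y$ as a submodule of $X$ strictly containing $X'$, against maximality. This proves the second inclusion.

Finally, $\lpp{\Filt\calM}=\lpp{\calM}$, because $\Hom(Z,-)$ and $\Ext^1(Z,-)$ are half exact for every module $Z$.
\end{proof}

\subsection{The Wide Subcategory of $\lp{\calM}$}
This is the heart of the proof.

\begin{proposition}\label{prop:perp}
We have $\alpha(\lp{\calM})\subseteq\lpp{\calM}$. Equality holds if every member of $\calM$ has injective dimension at most one.
\end{proposition}

\begin{proof}
Let $X\in\alpha(\lp{\calM})$ and $M\in\calM$. We must show that every exact sequence
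\[
0\longrightarrow M\xrightarrow{\ u\ }E\longrightarrow X\longrightarrow0
\]
splits. The kernel $M$ of $E\to X$ is not in $\lp{\calM}$, so by the definition of $\alpha$ neither is $E$. Choose a nonzero map $v\colon E\to N$ with $N\in\calM$. Since $\Hom(X,N)=0$, we have $vu\neq0$. So $u$ splits by \eqref{split}.

Conversely, assume the bound on injective dimensions. Let $X\in\lpp{\calM}$, and let $g\colon Y\to X$ be a map with $Y\in\lp{\calM}$. For each $M\in\calM$ there are exact sequences
\begin{gather*}
0=\Ext^1(X,M)\to\Ext^1(\im g,M)\to\Ext^2(\coker g,M)=0,\\
0=\Hom(Y,M)\to\Hom(\ker g,M)\to\Ext^1(\im g,M).
\end{gather*}
Hence $\ker g\in\lp{\calM}$, and $X\in\alpha(\lp{\calM})$.
\end{proof}

\subsection{Comparing $\bar\kappa$ and $\epsilon$}
It remains to combine the three propositions.

\begin{theorem}[Theorem~\ref{thmB}]\label{thm:main}
Let $H$ be a hereditary artin algebra and $\calT\in\tors_0H$. Then $\alpha\bar\kappa(\calT)=\epsilon\alpha(\calT)$.
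\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cjr} there is a semibrick $\calM$ with $\calT=\calT_\calM$ and $\bar\kappa(\calT)=\lp{\calM}$. All $H$-modules have injective dimension at most one, so Propositions~\ref{prop:perp} and~\ref{prop:filt} give
\[
\alpha\bar\kappa(\calT)=\alpha(\lp{\calM})=\lpp{\calM}=\lpp{\alpha(\calT)}=\epsilon\alpha(\calT).\qedhere
\]
\end{proof}

\begin{remark}
Over any artin algebra $\Lambda$, the same proof gives $\alpha\bar\kappa(\calT)\subseteq\lpp{\alpha(\calT)}$ for $\calT\in\tors_0\Lambda$, with equality when the bricks of the canonical join representation have injective dimension at most one. It also proves Theorem~\ref{thmB} in every essentially small abelian length category in which $\Ext^2$ vanishes.
\end{remark}

\begin{example}
The inclusion can be strict, as an example from the appendix of \cite{BTZ} shows. Take the quiver $4\to3\to2\to1$, with the path of length three as the only relation. Write $P_i$ and $S_i$ for the projective and simple modules at $i$, and let $M=P_2$. Both $P_3$ and $P_4$ belong to $\lpp{M}$. A nonzero map $P_3\to P_4$ has kernel $S_1$, which embeds in $M$. So $P_4\notin\alpha(\lp{M})$.
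\end{example}

\section{Appendix}

We finish the proof of Theorem~\ref{thmA}. The underlying classification by bricks is from \cite{BCZ,DIRRT}.

\begin{proof}[Proof that $\kappa$ is bijective]
Let $\calT$ be completely join-irreducible, and choose $M\in\calT\setminus\calT_*$ of least length. Then $\calT=\calT_M$, and all proper quotients of $M$ lie in $\calT_*$. If $M$ had a nonzero non-invertible endomorphism, its image and cokernel would both be proper quotients of $M$, forcing $M\in\calT_*$. So $M$ is a brick. If $N$ is a brick with $\calT_N=\calT_M$, then \eqref{hit} and Lemma~\ref{lem:onto} give surjections $M\to N$ and $N\to M$, so $M\cong N$. Together with Proposition~\ref{prop:kappa}, this shows that $M\mapsto\calT_M$ is a bijection from isomorphism classes of bricks to completely join-irreducible torsion classes.

Dually, let $\calF_M$ be the smallest torsion-free class containing $M$. Then $M\mapsto\calF_M$ is a bijection from isomorphism classes of bricks to completely join-irreducible torsion-free classes. The standard lattice anti-isomorphism $\calF\mapsto\lp{\calF}$ from torsion-free classes to torsion classes (see \cite[Section 3]{T}) sends $\calF_M$ to $\lp{M}$. Hence $M\mapsto\lp{M}$ is a bijection onto the completely meet-irreducible torsion classes. Since $\kappa(\calT_M)=\lp{M}$, the map $\kappa$ is bijective.
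\end{proof}

\end{document}
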